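\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\CMS}{\textsc{Cms}}
\newcommand{\CSP}{\textsc{Csp}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\THETA}{\Theta_2^{\mathrm{P}}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}

\title{Complexity of Reasoning with Minimality Conditions over Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether an atom holds in some cardinality-minimal model is a basic task in belief revision and abduction. Creignou, Olive and Schmidt (AAAI 2023) proved that this problem, \textsc{CardMinSat}, is in $\PP$ or $\THETA$-complete for every Boolean constraint language. We classify it over every finite domain, where each value has a cost. If the costs are pairwise distinct, the problem is in $\PP$, $\NP$-complete or $\THETA$-complete, according to a decidable algebraic criterion. The middle case is new and first occurs with four values. For arbitrary costs, including the Hamming weight, we show that the problem is in $\PP$, is $\NP$-complete, or lies outside $\NP\cup\coNP$ unless $\NP=\coNP$, again by decidable criteria. Our main tool applies whenever the minimum cost is tractable. It rewrites a formula, in polynomial time, into one whose models are exactly the cheapest models of the original.
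\end{abstract}

\section{Introduction}

A reasoning agent often restricts attention to the cheapest situations compatible with what it knows. Dalal's revision operator keeps the models that change the fewest atoms \cite{Dalal}, and in abduction one may keep only the explanations with the fewest hypotheses \cite{EG95}. The agent then needs to know which facts hold in these situations. Such questions are frequently complete for $\THETA$, the class of problems solvable in polynomial time with logarithmically many $\NP$ queries \cite{EG92,EG95}.

\smallskip

Their common core is \textsc{CardMinSat}: is a given atom true in some model of minimum cardinality? Creignou, Pichler and Woltran \cite{CPW} classified this problem within the Krom fragment. Creignou, Olive and Schmidt \cite{COS} then covered all of Schaefer's framework \cite{Schaefer}, and found that every Boolean language gives a problem that is in $\PP$ or $\THETA$-complete. Their proof treats the co-clones of Post's lattice one at a time, using weak bases. Variables with more than two values, such as fault modes or quantities, are beyond this method, because on larger domains there are uncountably many co-clones.

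\smallskip

The complexity of \emph{computing the minimum cost} is known on all finite domains. Khanna et al.\ \cite{KSTW} settled the Boolean case, and Thapper and \v{Z}ivn\'y \cite{TZ} the case of pairwise distinct costs. The general case follows from the work of Kozik and Ochremiak \cite{KO} and of Kolmogorov, Krokhin and Rol\'inek \cite{KKR}, together with the dichotomy theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}. These results do not classify our problem. They do not distinguish $\NP$ from $\THETA$, and they do not locate its tractable cases. Comparing the optimum with and without a constraint $x=a$ is not enough, because this constraint can make optimization $\NP$-hard while our question stays trivial. This already happens for some $0$-valid Boolean languages. On the other hand, we will see that the question can be $\NP$-complete while the optimum is easy to compute.

\smallskip

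Our main contribution is a classification of \textsc{CardMinSat} for all finite domains and all finite constraint languages. For pairwise distinct costs we obtain a trichotomy between $\PP$, $\NP$-complete and $\THETA$-complete, of which the theorem of \cite{COS} is the two-element case. When costs may coincide, we determine which problems are in $\PP$ and which are $\NP$-complete, assuming $\NP\ne\coNP$. The remaining problems then have infinitely many different complexities, unless the polynomial hierarchy collapses.

\section{Preliminaries}

\paragraph{Formulas and costs.}
Throughout, $D$ is a finite domain. A \emph{constraint language} $\Gamma$ is a finite set of nonempty relations on $D$. A \emph{$\Gamma$-formula} $\phi$ consists of a finite set $\var(\phi)$ of variables and a conjunction of constraints $R(v_1,\dots,v_r)$ with $R\in\Gamma$. A variable may be repeated within a constraint, and may occur in no constraint. A \emph{model} is a map $\sigma\colon\var(\phi)\to D$ satisfying all constraints. The satisfiability problem for $\Gamma$-formulas is denoted by $\CSP(\Gamma)$.

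A \emph{cost function} is a map $c\colon D\to\mathbb Z$; rational costs reduce to this by scaling. In a \emph{weighted} formula every variable $v$ has a positive rational weight $w(v)$. In a \emph{plain} formula all weights are $1$, and formulas are plain unless stated otherwise. We put
\[
\cost(\sigma)=\sum_{v\in\var(\phi)}w(v)\,c(\sigma(v)).
\]
We write $\opt(\phi)$ for the least cost of a model ($\infty$ if there is none) and $\Min(\phi)$ for the set of \emph{cheapest} models.

\paragraph{Operations.}
Operations $f\colon D^m\to D$ act on tuples and assignments coordinatewise. A \emph{polymorphism} of $\Gamma$ is an operation that preserves every relation in $\Gamma$. A \emph{clone} is a set of operations that contains the projections and is closed under composition. An operation $f$ \emph{fixes} $a$ if $f(a,\dots,a)=a$, and is \emph{idempotent} if it fixes every value.

We choose once and for all a prime $p>|D|$; any such prime will do. An operation is called \emph{cyclic} if it has arity $p$ and satisfies $f(u_1,\dots,u_p)=f(u_2,\dots,u_p,u_1)$. We will use the following observation.
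\begin{itemize}
\item[$(*)$] Let $f$ be cyclic, let $g(d)=f(d,\dots,d)$, and take $n\ge1$ with $g^{2n}=g^n$. Then $g^{n-1}\circ f$ is cyclic, belongs to every clone containing $f$, and fixes every value in $g^n(D)$.
\end{itemize}

For $u\in D^m$ put $\bar c(u)=\frac1m\sum_i c(u_i)$. An $m$-ary \emph{fractional polymorphism} of $(\Gamma,c)$ is a probability distribution $\nu$ on the $m$-ary polymorphisms of $\Gamma$ such that $\mathbb E_{f\sim\nu}\,c(f(u))\le\bar c(u)$ for all $u\in D^m$. It is \emph{cyclic} if every operation in its support is cyclic.

\paragraph{Complexity classes.}
Reductions are polynomial-time many-one reductions unless stated otherwise. We write $\THETA=\PP^{\NP[O(\log n)]}$. The Boolean hierarchy $\BH=\bigcup_k\BH_k$ \cite{Cai} consists of the problems solvable in polynomial time with a constant number of $\NP$ queries \cite{Beigel}. If it collapses, so does the polynomial hierarchy \cite{Kadin}.

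\section{\textsc{CardMinSat} over finite domains}

For a fixed language $\Gamma$ and a fixed cost function $c$ we study the following problem.
\begin{quote}
$\CMS(\Gamma,c)$\\
\emph{Instance:} A plain $\Gamma$-formula $\phi$, a variable $x$ and a value $a\in D$.\\
\emph{Question:} Is there $\sigma\in\Min(\phi)$ with $\sigma(x)=a$?
\end{quote}
We write $\CMS_a(\Gamma,c)$ when the value $a$ is fixed. These problems are in $\THETA$: there are only linearly many possible costs, so binary search finds $\opt(\phi)$, and one more query gives the answer. \textsc{CardMinSat} is the problem $\CMS_1$ for $D=\{0,1\}$ and $c(d)=d$, and its complexity is known.

\begin{theorem}[\cite{COS}]\label{thm:boolean}
Let $D=\{0,1\}$ and $c(d)=d$. The problem $\CMS_1(\Gamma,c)$ is in $\PP$ if $\Gamma$ is $0$-valid, Horn or width-$2$-affine, and is $\THETA$-complete otherwise.
\end{theorem}

Our criterion uses the operations that preserve cheapest models.

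\begin{definition}
The clone $\OO=\OO(\Gamma,c)$ consists of all operations $f$, of any arity $m$, such that $f(\sigma_1,\dots,\sigma_m)\in\Min(\phi)$ for every $\Gamma$-formula $\phi$ and all $\sigma_1,\dots,\sigma_m\in\Min(\phi)$. The set $T=T(\Gamma,c)$ consists of the values fixed by at least one cyclic operation in $\OO$.
\end{definition}

By $(*)$, $T$ is empty if and only if $\OO$ has no cyclic operation. Members of $\OO$ need not be polymorphisms of $\Gamma$. For instance, if cheapest models are always unique, then $\OO$ contains every idempotent operation. We will see that $T$ can be computed from $\Gamma$ and $c$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a constraint language over a finite domain $D$, and let $c$ be a cost function.
\begin{enumerate}
\item If $T=D$, then $\CMS(\Gamma,c)$ is in $\PP$.
\item If $\emptyset\ne T\ne D$, then $\CMS(\Gamma,c)$ is $\NP$-complete.
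\item If $T=\emptyset$ and $c$ is injective, then $\CMS(\Gamma,c)$ is $\THETA$-complete.
\end{enumerate}
\end{theorem}

The first two items hold for every $c$. To finish the classification when costs may coincide, we use a coloured version of $\Gamma$, in the spirit of the lifted languages of \cite{KRT}. For $R\in\Gamma$ of arity $r$ and $s\in R$, define a relation on $D\times D$ by
\[
R^s=\{((s_1,u_1),\dots,(s_r,u_r)) : u\in R\}.
\]
Let $\Gamma^\sharp$ be the set of these relations, and let $c^\sharp(d,u)=c(u)$.

\begin{theorem}\label{thm:ties}
Let $c$ be arbitrary, choose $p>|D|^2$, and suppose that $T(\Gamma,c)=\emptyset$. Then $\CMS(\Gamma,c)$ is $\NP$-hard under Turing reductions. Moreover:
\begin{enumerate}
\item if $T(\Gamma^\sharp,c^\sharp)\ne\emptyset$, it is $\NP$-complete;
\item otherwise it is in neither $\NP$ nor $\coNP$, unless $\NP=\coNP$.
\end{enumerate}
\end{theorem}

Thus, assuming $\PP\neq\NP$, the condition $T=D$ is the exact tractability frontier for every cost function. This includes the number of nonzero variables.

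\section{Technical tools}

\subsection{Method of proof}

When $T\neq\emptyset$, we describe the cheapest models of a formula by constraints invariant under $\OO$, which turns our question into a satisfiability question. When $T=\emptyset$ and $c$ is injective, we extract from $\OO$ a single gadget that simulates a clause $y\vee z$. We rely on four published results.

\begin{theorem}[\cite{BJK,BK,Bulatov,Zhuk}]\label{thm:csp}
If a constraint language $\Delta$ over $D$ has a cyclic polymorphism, then $\CSP(\Delta)$ is in $\PP$. Otherwise it is $\NP$-complete.
\end{theorem}

\begin{theorem}[\cite{BJ,BK}]\label{thm:factor}
Let $\mathcal C$ be a clone of idempotent operations on a set $C$ with $|C|<p$. If $\mathcal C$ has no cyclic operation, then there are a set $B\subseteq C$ closed under $\mathcal C$ and a surjection $\pi\colon B\to\{0,1\}$ with the following property. For every $m$-ary $f\in\mathcal C$ there is an index $i$ such that $\pi(f(u))=\pi(u_i)$ for all $u\in B^m$.
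\end{theorem}

\begin{theorem}[\cite{CPW}]\label{thm:or}
\textsc{CardMinSat} is $\THETA$-hard for conjunctions of clauses $y\vee z$.
\end{theorem}

The last result concerns the basic linear relaxation. Write the constraints of a formula $\phi$ as $R_j(\mathbf x_j)$. Include among them a dummy constraint $D(v)$, with index $j=v$, for each variable $v$. A \emph{fractional model} $\lambda$ consists of a probability distribution $\lambda_j$ on $R_j$ for every $j$, such that the $l$-th marginal of $\lambda_j$ is $\lambda_v$ whenever $v$ is the $l$-th variable of $\mathbf x_j$. Its cost is $\sum_v\sum_d\lambda_v(d)c(d)$, and its \emph{support} is the family $(\supp\lambda_j)_j$. We identify a model with the fractional model concentrated on it. Let $F_v$ be the set of values that $v$ takes in the models of $\phi$.

\begin{theorem}[{\cite[Section 3]{KKR}}]\label{thm:kkr}
Suppose that $(\Gamma,c)$ has a cyclic fractional polymorphism. Then every fractional model of a $\Gamma$-formula $\phi$ with $\supp\lambda_v\subseteq F_v$ for all $v$ costs at least $\opt(\phi)$.
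\end{theorem}

\subsection{Weights and gadgets}

Weights can be simulated by copying variables. This is a standard device; see for example \cite{KSTW}.

\begin{lemma}\label{lem:copies}
Let $\phi$ be a formula with integer weights. In time polynomial in its size and its total weight, one can build a plain formula $\phi'$ on the variables $(v,i)$, $1\le i\le w(v)$, such that $\opt(\phi')=\opt(\phi)$ and:
\begin{enumerate}
\item $\sigma\in\Min(\phi)$ if and only if $\sigma'\colon(v,i)\mapsto\sigma(v)$ is in $\Min(\phi')$;
\item if $\tau\in\Min(\phi')$, then $v\mapsto\tau(v,1)$ is in $\Min(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeat each constraint once for every way of choosing one copy of each of its variables. The arities are bounded, so the size is polynomial. An assignment $\sigma$ is a model of $\phi$ exactly when $\sigma'$ is a model of $\phi'$, and they have the same cost. If $\tau$ is a model of $\phi'$, then every choice of one copy per variable yields a model of $\phi$, and the average cost of these models is $\cost(\tau)$. Hence the optima agree. If $\tau$ is cheapest, then all these models are cheapest.
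\end{proof}

We may therefore use polynomially bounded integer weights in reductions. By item 1 and scaling, $\OO$ also preserves the cheapest models of every weighted formula.

Let $\psi_1,\dots,\psi_q$ be satisfiable weighted formulas, and let $\rho_i$ map $\var(\psi_i)$ into a common set, not necessarily injectively. Their \emph{sum} has the images as its variables and the renamed constraints as its constraints. Each variable receives the total weight of its preimages.

\begin{lemma}\label{lem:sum}
\begin{enumerate}
\item The optimum of the sum is at least $\sum_i\opt(\psi_i)$. Equality holds if and only if some $\tau$ satisfies $\tau\circ\rho_i\in\Min(\psi_i)$ for all $i$. In that case these $\tau$ are exactly the cheapest models of the sum.
\item Let $\psi$ have integer weights, let $X\subseteq\var(\psi)$, and let $N>|X|(\max c-\min c)$ be an integer. Multiply all weights by $N$, and then add $1$ to the weight of each variable in $X$. The cheapest models of the result are the members of $\Min(\psi)$ that minimize $c_X(\sigma)=\sum_{v\in X}c(\sigma(v))$.
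\end{enumerate}
\end{lemma}

\begin{proof}
An assignment $\tau$ is a model of the sum exactly when every $\tau\circ\rho_i$ is a model, and its cost is the sum of their costs. This gives item 1. In item 2, a model outside $\Min(\psi)$ loses at least $N$ on the scaled weights and gains less than $N$ on $c_X$.
\end{proof}

We call the construction in item 2 \emph{breaking ties on $X$}. The next lemma adapts a tool from valued constraint satisfaction, where the operations occurring in fractional polymorphisms are characterized as the \emph{polymorphisms} that preserve optimal solutions \cite{TZ}; see also \cite{FZ}.

\begin{lemma}\label{lem:indicator}
For every $m\ge1$ there is a formula $K_m$ with integer weights, on a set of variables $U_m\subseteq D^m$, such that $f\colon D^m\to D$ belongs to $\OO$ if and only if $f|_{U_m}\in\Min(K_m)$.
\end{lemma}

\begin{proof}
For each $m$-ary $f\notin\OO$, choose $\phi_f$ and $\sigma_1,\dots,\sigma_m\in\Min(\phi_f)$ with $f(\sigma_1,\dots,\sigma_m)\notin\Min(\phi_f)$. Put $\rho_f(v)=(\sigma_1(v),\dots,\sigma_m(v))$, and let $K_m$ be the sum of the $\phi_f$ along the maps $\rho_f$. Every $g\in\OO$ of arity $m$, in particular every projection, satisfies $g\circ\rho_f\in\Min(\phi_f)$ for all $f$. By Lemma~\ref{lem:sum}, this condition characterizes $\Min(K_m)$. An operation $g\notin\OO$ violates it for $f=g$.
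\end{proof}

Consequently, $f\notin\OO$ if and only if there is a weighted formula on a subset of $D^m$ for which all projections are cheapest models and $f$ is not. There are finitely many choices of variables and constraints. For each choice, the existence of suitable weights is a system of linear inequalities. So membership in $\OO$ is decidable, and $T$ is computable.

Suppose that $T\ne D$. Then $U_p\neq\emptyset$, since otherwise all constant $p$-ary operations would be in $\OO$. We regard $Q=\Min(K_p)$ as a relation with coordinates $U_p$. For a conjunction $\chi$ of $q$ constraints on $Q$, let $\hat\chi$ be the sum of $q$ copies of $K_p$, one placed on each constraint. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:threshold}
\chi\text{ is satisfiable}\iff\opt(\hat\chi)\le q\cdot\opt(K_p),
\end{equation}
and in that case $\Min(\hat\chi)$ is the set of models of $\chi$.

\begin{lemma}\label{lem:hardrel}
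If $a\notin T$, then $\CSP(\{Q,\{a\}\})$ is $\NP$-complete. If $T=\emptyset$, then it is $\NP$-hard to decide, given a $\Gamma$-formula $\phi$ and an integer $k$, whether $\opt(\phi)\le k$.
\end{lemma}

\begin{proof}
Applying a $p$-ary polymorphism $f$ of $Q$ to the $p$ projections gives $f|_{U_p}\in Q$, so $f\in\OO$. If $a\notin T$, it follows that $\{Q,\{a\}\}$ has no cyclic polymorphism. If $T=\emptyset$, then $\{Q\}$ has none. Now apply Theorem~\ref{thm:csp}, and for the second statement also \eqref{eq:threshold} and Lemma~\ref{lem:copies}.
\end{proof}

\subsection{Describing the cheapest models}

Let $Z$ be the set of values fixed by some cyclic polymorphism of $\Gamma$. By Theorem~\ref{thm:csp}, $\CSP(\Gamma\cup\{\{z\}\})$ is in $\PP$ for every $z\in Z$. The next lemma is a version for $\OO$ of facts about fractional polymorphisms and cores from \cite{KO}.

\begin{lemma}\label{lem:fpol}
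If $T\ne\emptyset$, then $(\Gamma,c)$ has a cyclic fractional polymorphism. It also has a unary fractional polymorphism supported on maps into $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a set of $m$-ary polymorphisms. Suppose that for every positive rational weighting $w$ of $D^m$, some $f\in\mathcal F$ satisfies
\begin{equation}\label{eq:minimax}
\sum_u w(u)\,c(f(u))\le\sum_u w(u)\,\bar c(u).
\end{equation}
By continuity the same holds for all nonnegative $w$. The minimax theorem then gives a fractional polymorphism supported in $\mathcal F$.

Let $P_m$ be the formula on the variables $D^m$ that constrains by $R$ the columns of any $m$ tuples of $R$, for each $R\in\Gamma$. Its models are the $m$-ary polymorphisms. Under the weights $w$, the right side of \eqref{eq:minimax} is the average cost of the projections. Thus every cheapest model of $P_m$ satisfies \eqref{eq:minimax}.

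First let $\mathcal F$ be the set of cyclic polymorphisms. For cyclic $f$, neither side of \eqref{eq:minimax} changes when $w$ is averaged over cyclic shifts. We may therefore assume that $w$ is invariant under the shift $s$ of $D^p$. If $h$ is a cheapest model of $P_p$, then so is each $h\circ s^i$. For a cyclic $t\in\OO$, the operation $t(h,h\circ s,\dots,h\circ s^{p-1})$ is cyclic and is again a cheapest model. This proves the first statement.

Every operation in the support of a fractional polymorphism belongs to $\OO$. Indeed, applying a random such operation to cheapest models gives a model of expected cost at most the optimum. So $\OO$ contains a cyclic polymorphism, and by $(*)$ it contains a unary operation $e$ with $e(D)\subseteq Z$. If $h$ is a cheapest model of $P_1$ under any positive weights, then so is $e\circ h$, and it maps into $Z$. This proves the second statement.
\end{proof}

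We come to the main tool. The idea of reading a satisfiability instance off the support of an optimal fractional solution is used in \cite{TZ}. Here there are two further obstacles. The sets $F_v$ may be $\NP$-hard to compute. Also, we need invariance under all of $\OO$, whose members may fail to preserve $\Gamma$. The first obstacle is handled by Lemma~\ref{lem:fpol}, and the second by a pruning procedure.

\begin{proposition}\label{prop:compile}
Suppose that $T\ne\emptyset$. Let $r\ge1$ bound the arities in $\Gamma$, and let $\Gamma^*$ be the set of nonempty relations of arity at most $r$ preserved by $\OO$. There is a polynomial-time algorithm that, given a $\Gamma$-formula $\phi$, decides whether it is satisfiable. If so, it outputs $\opt(\phi)$ and a $\Gamma^*$-formula $\phi^*$ on the same variables whose set of models is $\Min(\phi)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fpol}, $\Gamma$ has a cyclic polymorphism, so satisfiability can be tested. Assume that $\phi$ is satisfiable. Let $\omega$ be the unary fractional polymorphism of Lemma~\ref{lem:fpol}, and put $m=|D|^r$. Both are independent of $\phi$.

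\paragraph{\normalfont\itshape 1. An exact linear program.}
We can compute $F_v\cap Z$ in polynomial time, and hence also
\[
F_v^+=\{d\in D: g(d)\in F_v\text{ for all }g\in\supp\omega\}.
\]
Each such $g$ maps models to models, so $F_v\subseteq F_v^+$. Call a fractional model \emph{admissible} if $\supp\lambda_v\subseteq F_v^+$ for all $v$.

Let $\lambda$ be admissible, and average its images under $g\sim\omega$. This gives a fractional model of no greater cost whose distribution at each $v$ is supported in $F_v$. By Theorem~\ref{thm:kkr},
\begin{equation}\label{eq:admissible}
\cost(\lambda)\ge\opt(\phi)\quad\text{for every admissible }\lambda.
\end{equation}
All models are admissible, so $\opt(\phi)$ is the value of a linear program and can be computed. Call $\lambda$ \emph{tight} if it is admissible and costs $\opt(\phi)$. The tight fractional models form a polytope.

\smallskip\noindent
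\textbf{Claim A.} \emph{If $\lambda$ is tight and an assignment $\sigma$ satisfies $\sigma(\mathbf x_j)\in\supp\lambda_j$ for all $j$, then $\sigma\in\Min(\phi)$.}

\smallskip
Such a $\sigma$ is a model. For small $\varepsilon>0$, the combination $(1+\varepsilon)\lambda-\varepsilon\sigma$ is an admissible fractional model. Applying \eqref{eq:admissible} to it gives $\cost(\sigma)\le\opt(\phi)$.

\paragraph{\normalfont\itshape 2. Powers and defects.}
Call a family $S=(S_j)_j$ with $S_j\subseteq R_j$ \emph{sound} if $\sigma(\mathbf x_j)\in S_j$ for all $j$ and all $\sigma\in\Min(\phi)$.

Suppose that $S$ is the support of a fractional model, and let $k\ge0$. The $\Gamma$-formula $\phi^{S,k}$ has a variable $(v,u)$ for each $v\in\var(\phi)$ and $u\in S_v^k$. For each non-dummy constraint $R_j(v_1,\dots,v_n)$ and all $s^1,\dots,s^k\in S_j$, it has the constraint
\begin{equation}\label{eq:power}
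R_j\bigl((v_1,u^1),\dots,(v_n,u^n)\bigr),\qquad\text{where }u^l=(s^1_l,\dots,s^k_l).
\end{equation}
The marginal conditions ensure that $u^l\in S_{v_l}^k$. Note that $\phi^{S,0}$ is $\phi$.

A \emph{defect of order $k$} is a triple $(v,u,z)$ such that $z\in Z\setminus F_v$ and some model of $\phi^{S,k}$ maps $(v,u)$ to $z$. There is no defect of order $0$. Since $m$ is a constant and $z\in Z$, all defects of order at most $m$ can be found in polynomial time.

\smallskip\noindent
\textbf{Claim B.} \emph{If $S$ is sound and $(v,u,z)$ is a defect of the least possible order $k$, then no $\sigma\in\Min(\phi)$ has $\sigma(v)=u_k$.}

\smallskip
Let $h$ be a model witnessing the defect, and suppose that such a $\sigma$ exists. Define $h'(y,u')=h(y,(u',\sigma(y)))$ for $u'\in S_y^{k-1}$. By soundness we may take $s^k=\sigma(\mathbf x_j)$ in \eqref{eq:power}, which shows that $h'$ is a model of $\phi^{S,k-1}$. It maps $(v,(u_1,\dots,u_{k-1}))$ to $z$, contradicting the minimality of $k$.

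\paragraph{\normalfont\itshape 3. Pruning.}
Start with $S_j=R_j$ for all $j$, and repeat the following two steps.
\begin{enumerate}
\item[(a)] Among the tight fractional models supported within $S$, compute a rational one $\lambda$ with the largest support. To do so, maximize each coordinate separately and average the solutions. Replace $S$ by the support of $\lambda$.
\item[(b)] If there is no defect of order at most $m$, stop. Otherwise take a defect $(v,u,z)$ of least order $k$, and delete $u_k$ from $S_v$.
\end{enumerate}
Cheapest models are tight. Hence, if $S$ is sound, step (a) is feasible and keeps $S$ sound. Step (b) keeps $S$ sound by Claim B. At most $|D|\cdot|\var(\phi)|$ deletions occur, so the procedure stops in polynomial time.

Let $\lambda$ and $S$ be the final values, and define
\[
\bar S_j=\{f(s^1,\dots,s^m): f\in\OO\text{ of arity }m,\ s^1,\dots,s^m\in S_j\}.
\]
As $\OO$ is a clone and $|S_j|\le m$, this is the smallest relation containing $S_j$ and preserved by $\OO$. It can be read from a fixed finite table. We output $\phi^*=\bigwedge_j\bar S_j(\mathbf x_j)$.

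\paragraph{\normalfont\itshape 4. Correctness.}
By soundness, every cheapest model of $\phi$ satisfies $\phi^*$. For the converse, by Claim A it suffices to find a tight fractional model with support $(\bar S_j)_j$.

Let $\psi$ be $\phi^{S,m}$ with the positive weight $\prod_{i=1}^m\lambda_v(u_i)$ on $(v,u)$. A model $h$ of $\psi$ defines a fractional model $\lambda^h$ of $\phi$ as follows. Draw $s^1,\dots,s^m$ independently from $\lambda_j$, form the columns $u^l$ as in \eqref{eq:power}, and let $\lambda^h_j$ be the distribution of $(h(v_1,u^1),\dots,h(v_n,u^n))$. The column $u^l$ has distribution $\lambda_{v_l}^{\otimes m}$. So the marginal conditions hold, and $\cost(\lambda^h)=\cost(h)$.

For $g\in\supp\omega$, the map $g\circ h$ is a model of $\psi$ with values in $Z$. There is no defect of order $m$, so $g(h(v,u))\in F_v$ for all $(v,u)$. Thus $\lambda^h$ is admissible, and \eqref{eq:admissible} gives $\cost(h)\ge\opt(\phi)$.

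Each projection $(v,u)\mapsto u_i$ is a model $h$ of $\psi$ with $\lambda^h=\lambda$. These $m$ projections therefore cost $\opt(\phi)$ and are cheapest models of $\psi$. It follows that, for every $m$-ary $f\in\OO$, the map $h_f\colon(v,u)\mapsto f(u)$ is a cheapest model of $\psi$. So $\lambda^{h_f}$ is tight. The average of the $\lambda^{h_f}$ over all such $f$ is tight, and its support is $(\bar S_j)_j$.
\end{proof}

\section{Proof of the main theorem}

We first prove Theorem~\ref{thm:main}. Its first two items follow from the next lemma, which classifies each value separately.

\begin{lemma}\label{lem:easy}
Suppose that $T\ne\emptyset$. Then $\CMS_a(\Gamma,c)$ is in $\PP$ for $a\in T$ and is $\NP$-complete for $a\notin T$.
\end{lemma}

\begin{proof}
If a cyclic $t\in\OO$ fixes $a$, then it is a polymorphism of $\Gamma^*\cup\{\{a\}\}$. By Proposition~\ref{prop:compile} and Theorem~\ref{thm:csp}, we can compute $\phi^*$ and test $\phi^*\wedge(x=a)$ in polynomial time.

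Let $a\notin T$. Since $\opt(\phi)$ is computable in polynomial time, guessing a model shows membership in $\NP$.

The problem has a positive instance. Otherwise $a$ would occur in no cheapest model, so a cyclic operation in $\OO$ could be redefined to fix $a$ without leaving $\OO$. It also has a negative instance. Otherwise the one-variable formulas would show that $a$ is a cheapest value and that $(a,\dots,a)$ lies in every relation of $\Gamma$. The constant operation with value $a$ would then be in $\OO$.

We reduce from $\CSP(\{Q,\{a\}\})$, which is $\NP$-complete by Lemma~\ref{lem:hardrel}. Given an instance, identify all variables constrained by $\{a\}$ into one variable $x$, and let $\chi$ be the conjunction of the constraints on $Q$. Using \eqref{eq:threshold}, Lemma~\ref{lem:copies} and Proposition~\ref{prop:compile}, decide in polynomial time whether $\chi$ is satisfiable. If it is not, output a fixed negative instance. If it is, and $x$ does not occur in $\chi$, output a fixed positive instance. Otherwise output $(\hat\chi,x)$. This is correct because $\Min(\hat\chi)$ is the set of models of $\chi$.
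\end{proof}

For the third item, call a value $d$ \emph{frozen} if some satisfiable weighted formula has a variable that equals $d$ in all its cheapest models. Let $C$ be the set of frozen values.

\begin{lemma}\label{lem:retract}
Let $c$ be injective. Then $C$ contains the cheapest value of $D$, every operation in $\OO$ fixes every value in $C$, and $\OO$ contains a unary operation $e$ with $e(D)=C$.
\end{lemma}

\begin{proof}
An unconstrained variable shows that the cheapest value is frozen. The second statement follows by applying the operation to copies of one cheapest model. For the third, break ties on each variable of $K_1$ in turn. Since $c$ is injective, a single cheapest model remains. It lies in $\Min(K_1)$, and all its values are frozen. Extend it arbitrarily to a map $e\colon D\to C$. Then $e\in\OO$ by Lemma~\ref{lem:indicator}, and $e$ fixes every value in $C$.
\end{proof}

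\begin{lemma}\label{lem:theta}
If $c$ is injective and $T=\emptyset$, then $\CMS_b(\Gamma,c)$ is $\THETA$-hard for some value $b$ other than the cheapest one.
\end{lemma}

\begin{proof}
The restrictions to $C$ of the operations $e\circ f$, $f\in\OO$, form an idempotent clone $\mathcal C$. If one of them were cyclic, then $u\mapsto e(f(e(u_1),\dots,e(u_p)))$ would be a cyclic operation in $\OO$. So Theorem~\ref{thm:factor} gives $B$ and $\pi$. Let $b_i$ be the cheapest value in $\pi^{-1}(i)$. Exchanging the labels $0$ and $1$ if necessary, we have $c(b_0)<c(b_1)$. Put
\[
u=(b_0,b_1,b_1),\qquad u'=(b_1,b_0,b_1).
\]

Both tuples are variables of $K_3$. Suppose that $u\notin U_3$, and let $f$ be the first projection redefined by $f(u)=b_1$. By Lemma~\ref{lem:indicator}, $f\in\OO$. But $e\circ f$ maps each of $u$, $u'$ and $(b_1,b_1,b_0)$ to $b_1$, so no index has the property in Theorem~\ref{thm:factor}. The same argument with the second projection applies to $u'$.

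The formula $K_3$ simulates a clause in the following sense.
\begin{enumerate}
\item[(i)] Each of $(b_0,b_1)$, $(b_1,b_0)$, $(b_1,b_1)$ is the value of $(u,u')$ in a cheapest model, namely in one of the three projections.
\item[(ii)] If $h\in\Min(K_3)$ has all its values in $C$, then $h(u),h(u')\in B$ and $\pi(h(u))\vee\pi(h(u'))=1$.
\end{enumerate}
To see (ii), extend $h$ to a ternary operation $f$. Then $f\in\OO$, and $e\circ f$ agrees with $h$ on $U_3$. Theorem~\ref{thm:factor} shows that $(\pi(h(u)),\pi(h(u')))=(\pi(u_i),\pi(u'_i))$ for some $i$.

We now reduce from the problem in Theorem~\ref{thm:or}. Let $\theta$ be a conjunction of clauses $y\vee z$, let $X$ be the set of variables occurring in it, and let $x\in X$. Let $\psi$ be the sum of one copy of $K_3$ per clause, with $u$ placed on $y$, $u'$ placed on $z$, and all other variables fresh. By (i) and Lemma~\ref{lem:sum}, every Boolean model $\alpha$ of $\theta$ gives some $\hat\alpha\in\Min(\psi)$ with $\hat\alpha(y)=b_{\alpha(y)}$ for $y\in X$. Writing $|\alpha|$ for the number of true variables, we have
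\[
c_X(\hat\alpha)=|X|\,c(b_0)+|\alpha|\,\bigl(c(b_1)-c(b_0)\bigr).
\]
Since $\theta$ is satisfiable, Lemma~\ref{lem:sum} also shows that each member of $\Min(\psi)$ is cheapest on every copy of $K_3$.

Let $\psi'$ be obtained from $\psi$ by breaking ties on $X$, and let $h\in\Min(\psi')$. Then $e\circ h\in\Min(\psi')\subseteq\Min(\psi)$. By (ii), $\alpha(y)=\pi(e(h(y)))$ defines a model $\alpha$ of $\theta$. The choice of $b_0$ and $b_1$ gives $c_X(\hat\alpha)\le c_X(e\circ h)$, so $\hat\alpha$ also minimizes $c_X$ on $\Min(\psi)$. By the displayed formula, $\alpha$ is cardinality-minimal, and $\hat\beta\in\Min(\psi')$ for every cardinality-minimal model $\beta$ of $\theta$.

If $h(x)=b_1$, then $\alpha(x)=1$, because $e$ fixes $b_1$. Conversely, if $\beta(x)=1$, then $\hat\beta(x)=b_1$. Hence $x$ is true in a cardinality-minimal model of $\theta$ if and only if $x=b_1$ in a cheapest model of $\psi'$. The weights are polynomially bounded, so Lemma~\ref{lem:copies} completes the reduction.
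\end{proof}

This concludes the proof of Theorem~\ref{thm:main}. For Theorem~\ref{thm:ties} we need to recover the optimum from answers to our problem.

\begin{lemma}\label{lem:self}
Let $c$ be arbitrary. Then $\opt(\phi)$ is computable in polynomial time with an oracle for $\CMS(\Gamma,c)$. If $\CMS(\Gamma,c)\in\NP\cup\coNP$, then there is a nondeterministic polynomial-time procedure that, on every satisfiable $\phi$, has an accepting run and outputs $\opt(\phi)$ on all accepting runs.
\end{lemma}

\begin{proof}
Call a nonempty set $L\subseteq D$ a \emph{level} if $c$ is constant on $L$, and $L$ is the set of values of some variable in the cheapest models of some weighted formula. For each of the finitely many levels, fix such a formula with integer weights.

For a satisfiable formula $\psi$ with integer weights and a variable $v$, let $L(\psi,v)$ be the set of values of $v$ in the cheapest models after breaking ties on $\{v\}$. This set is a level, and each of its members is the value of $v$ in some member of $\Min(\psi)$. Whether $d\in L(\psi,v)$ is an instance of $\CMS(\Gamma,c)$, by Lemma~\ref{lem:copies}.

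Let $\phi$ be satisfiable, with variables $v_1,\dots,v_n$. Start with $\psi=\phi$. In round $i$, choose any level $L_i$ that meets $L(\psi,v_i)$. Add to $\psi$ a fresh copy of the formula for $L_i$, with its distinguished variable placed on $v_i$. By Lemma~\ref{lem:sum}, the new cheapest models restrict exactly to the old ones with $v_i\in L_i$. After $n$ rounds we know that some $\sigma\in\Min(\phi)$ has $\sigma(v_i)\in L_i$ for all $i$, and this determines $\opt(\phi)$. Each round adds only constant size and weight to $\psi$, since ties are broken only in the queries.

An oracle detects unsatisfiability, and lets us choose $L_i=L(\psi,v_i)$. If the problem is in $\NP$, guess $L_i$, a value $d\in L_i$, and a certificate for $d\in L(\psi,v_i)$. If it is in $\coNP$, guess $L_i$ and certificates that no $d\notin L_i$ lies in the nonempty set $L(\psi,v_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
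Hardness under Turing reductions follows from Lemmas~\ref{lem:hardrel} and~\ref{lem:self}.

For a model $\sigma$ of a $\Gamma$-formula $\phi$, let $\phi^\sigma$ be the $\Gamma^\sharp$-formula obtained by replacing each constraint $R(\mathbf x)$ by $R^{\sigma(\mathbf x)}(\mathbf x)$. Every model $\tau$ of $\phi$ gives a model $(\sigma,\tau)$ of $\phi^\sigma$. The second component of every model of $\phi^\sigma$ is a model of $\phi$. Both passages preserve cost, so $\opt(\phi^\sigma)=\opt(\phi)$.

Suppose that $T(\Gamma^\sharp,c^\sharp)\ne\emptyset$. To solve an instance $(\phi,x,a)$, guess a model $\sigma$ with $\sigma(x)=a$. Compute $\opt(\phi^\sigma)$ by Proposition~\ref{prop:compile} and compare it with $\cost(\sigma)$. Thus the problem is in $\NP$.

For hardness, let $f\in\OO(\Gamma^\sharp,c^\sharp)$ be cyclic, and let $f_2$ be its second component. If $\Gamma$ had a cyclic polymorphism $t$, then
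\[
u\mapsto f_2\bigl((t(u),u_1),\dots,(t(u),u_p)\bigr)
\]
would be a cyclic operation in $\OO(\Gamma,c)$. Indeed, given $\sigma_1,\dots,\sigma_p\in\Min(\phi)$, the assignment $\sigma=t(\sigma_1,\dots,\sigma_p)$ is a model of $\phi$, and $f$ can be applied to the cheapest models $(\sigma,\sigma_i)$ of $\phi^\sigma$. This contradicts $T(\Gamma,c)=\emptyset$. Hence $\CSP(\Gamma)$ is $\NP$-complete. It reduces to $\CMS(\Gamma,c)$ by adding an unconstrained variable $x$ and taking for $a$ a cheapest value.

Finally, suppose that $T(\Gamma^\sharp,c^\sharp)=\emptyset$. By Lemma~\ref{lem:hardrel}, deciding $\opt(\theta)\le k$ for $\Gamma^\sharp$-formulas $\theta$ is $\NP$-hard. Each constraint of $\theta$ prescribes the first component of each of its variables. If two prescriptions conflict, then $\theta$ is unsatisfiable. Otherwise $\theta=\phi^\sigma$ for a $\Gamma$-formula $\phi$ and a model $\sigma$ that can be read off $\theta$. If $\CMS(\Gamma,c)$ is in $\NP\cup\coNP$, then Lemma~\ref{lem:self} applied to $\phi$ provides certificates for $\opt(\theta)>k$. This gives $\NP=\coNP$.
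\end{proof}

\section{Examples of application}

\paragraph{Two values.}
We recover Theorem~\ref{thm:boolean}, taking $p=3$. Unconstrained variables make no difference here, as they are $0$ in every cheapest model.

Formulas that are $0$-valid or Horn have at most one cheapest model. The cheapest models of a width-$2$-affine formula are again defined by equations of width $2$. In all three cases the majority operation is in $\OO$, so $T=D$.

Conversely, suppose that $T\neq\emptyset$, and take a cyclic fractional polymorphism. Each $f$ in its support is determined by its values $f_0,\dots,f_3$ on inputs with $0,\dots,3$ ones. We have $f_0=0$, $\mathbb E f_1\le\frac13$ and $\mathbb E f_2\le\frac23$. If some $f$ has $f_3=0$, then $\Gamma$ is $0$-valid. If some $f$ is the conjunction, then $\Gamma$ is Horn. Otherwise $f_1+f_2\ge1$ throughout the support, which forces $f_1+f_2=1$, $\mathbb Ef_1=\frac13$ and $\mathbb Ef_2=\frac23$. Both minority and majority then occur, so $\Gamma$ is affine and Krom, that is, width-$2$-affine. For all other languages $T=\emptyset$, and Lemma~\ref{lem:theta} applies with $b=1$.

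\paragraph{Three and four values.}
The next result shows exactly where the dichotomy becomes a trichotomy.

\begin{proposition}
If $|D|\le3$ and $c$ is injective, then $\CMS(\Gamma,c)$ is in $\PP$ or $\THETA$-complete. For $D=\{0,1,2,3\}$ and $c(d)=d$, some language makes it $\NP$-complete.
\end{proposition}

\begin{proof}
Let $|D|\le3$ and $T\ne\emptyset$. By Lemma~\ref{lem:retract}, $C\subseteq T$. Let $a\notin C$. Either $e$ is constant and equal to the cheapest value, or $a$ is the only value that $e$ moves. In both cases, applying $e$ changes the cost of any model that uses $a$. As $e\in\OO$, the value $a$ occurs in no cheapest model. A cyclic operation in $\OO$ can thus be redefined to fix $a$. Hence $T=D$.

For four values, let $\Gamma=\{N,R\}$ with
\[
N=\{03,12,21,30\},\qquad R=\{211,121,112\}\cup\{0,3\}^3.
\]
Let $g$ and $g'$ fix $0$ and $3$, with $g(1)=g'(2)=0$ and $g(2)=g'(1)=3$. Both preserve $\Gamma$, and $\frac23c(g(d))+\frac13c(g'(d))=c(d)$ for all $d$. So the optimum is attained on $\{0,3\}$. There $R$ is trivial and $N$ is disequality, so the optimum is computable in polynomial time. The problem is therefore in $\NP$.

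For hardness, write an instance of positive $1$-in-$3$-SAT with $R$, reading $2$ as true and $1$ as false. Take a new variable $x$, and add $R(x,v,v')$ for every original variable $v$, with $v'$ fresh. There is a model with $x=1$ if and only if the instance is satisfiable. Finally, add $N(y,y')$ for every variable $y$ introduced so far, with $y'$ fresh. All models now have the same cost, so the question $x=1$ decides the instance.
\end{proof}

\paragraph{Equal costs.}
Injectivity cannot be dropped from the third item of Theorem~\ref{thm:main}. Indeed, unless $\BH$ collapses, the following problems fall into infinitely many many-one degrees, and none of them is $\THETA$-complete.

\begin{proposition}
For every odd $k\ge3$ there is a pair $(\Gamma,c)$ such that $\CMS(\Gamma,c)$ is $\BH_k$-hard and belongs to $\BH$.
\end{proposition}

\begin{proof}
The domain consists of disjoint two-element sets $A_1,\dots,A_k$, a value $o$, and a further value $o_i$ for each even $i\le k$. For odd $i$ put $o_i=o$. Values in $A_i$ cost $i$, and the others cost $0$. Let $X_i$ be a copy of the $1$-in-$3$ relation on $A_i$. The language consists of
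\[
R_i=X_i\cup\bigcup_{j\ne i}A_j^3\quad(1\le i\le k),\qquad
E=\bigcup_iA_i^2,\qquad H=\bigcup_iA_i\times\{o_i\}.
\]

Given $1$-in-$3$ instances $\theta_1,\dots,\theta_k$ on disjoint variables, it is $\BH_k$-hard to decide whether the least $i$ with $\theta_i$ satisfiable exists and is odd. This follows from the normal form of $\BH_k$ by nested $\NP$ sets \cite{Cai}. Write each $\theta_i$ with $R_i$. Add $E(z,v)$ for all their variables $v$, and add $H(z,x)$, where $z$ and $x$ are new. Every model puts all variables except $x$ in a single $A_i$, and this is possible exactly when $\theta_i$ is satisfiable. So the question $x=o$ decides the given problem.

For membership, first use one query to check that some model has $x=a$. Then restrict to the connected component of $x$. The case where $x$ is unconstrained is trivial. Call a variable \emph{outer} if it occurs as a second argument of $H$, and \emph{inner} otherwise. Let $n$ be the number of inner variables, and split them into \emph{blocks}, the connected components under $E$ and the $R_i$. By connectedness, there are two kinds of models. An \emph{even} model puts all blocks in the same $A_i$ with $i$ even, and costs $ni$. An \emph{odd} model gives all outer variables the value $o$, and puts each block, independently of the others, in some $A_i$ with $i$ odd.

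If $a\in A_i\cup\{o_i\}$ with $i$ even, the answer is yes exactly when no model costs less than $ni$. Otherwise, use at most $k$ queries to find the least cost $\gamma$ of an even model, possibly $\infty$. The answer is yes exactly when some model with $x=a$ costs at most $\gamma$ and, in case $a\in A_i$, the block of $x$ cannot be satisfied in any $A_j$ with $j<i$ odd. Altogether at most $k+3$ queries are used.
\end{proof}

\section{Conclusion}

We have extended the classification of \textsc{CardMinSat} from Boolean variables to all finite domains. For pairwise distinct costs, one computable set $T$ of values determines whether the problem is in $\PP$, $\NP$-complete or $\THETA$-complete. For arbitrary costs, $T$ still gives the tractability frontier, and the corresponding set for the coloured language settles membership in $\NP$. Proposition~\ref{prop:compile} describes all cheapest models at once, so it may also help with revision and abduction tasks over multi-valued variables. Two finer questions remain open when $T=\emptyset$: the exact many-one degrees in the second case of Theorem~\ref{thm:ties}, and the complexity of $\CMS_a$ for each individual value $a$.

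\end{document}
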